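# Order of the transitions and nonreciprocal multicriticality in the parametrically driven, dissipative Dicke model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating the coupling of the dissipative Dicke model adds a period-doubled phase to its normal and super-radiant phases. We determine analytically how these phases are joined, without expanding in the modulation strength. An exact Landau coefficient shows that, for nonnegative coupling and weak dissipation, every resonance tongue has one continuous and one discontinuous flank. The three phases then never meet through three continuous transitions. Either period doubling sets in with a jump, or a fourth phase appears whose two order parameters are coupled nonreciprocally. Both cases occur for a sinusoidal drive. From the master equation for $N$ atoms we also derive the full critical statistics of the continuous transitions. The critical photon number grows as $\sqrt N$ with an explicit prefactor, and where four phases meet the fluctuations violate detailed balance.

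---

Atoms in a lossy optical cavity offer a controlled setting for phase transitions far from equilibrium [1]. They have realized the Dicke transition from a normal phase (NP) to a super-radiant phase (SP) [2]. With a modulated pump, they also show a state that oscillates at half the modulation frequency [3].

Such a state was predicted by Chitra and Zilberberg [4], who combined the Mathieu-oscillator description of the NP [5] with numerical mean-field solutions. Their dynamical normal phase (D-NP) is now regarded as a dissipative time crystal [6]. In their phase diagram the three phases meet at a multicritical point, and the SP–D-NP transition is reported to be sharp but continuous. They left open the order of the NP–D-NP transition, the critical exponents, and the experimental regime of a fast cavity.

Later work obtained resonance conditions from atom-only and oscillator models [7,8]. Closest to our question, Harmon, Morigi and Jäger [9] found numerically that the principal resonance in a fast cavity has one continuous and one discontinuous side, as for a weakly driven Duffing oscillator [10]. Kibble–Zurek scaling has been traced to the linearized dynamics [11], and finite systems have been simulated [12]. Critical fluctuations have been obtained by semiclassical methods for the undriven Dicke model [13] and for a weakly driven parametric oscillator [14].

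In this work, we obtain (i) the order of the transition on every tongue, for any nonnegative waveform, (ii) the phase structure around the multicritical point, and (iii) the quantum critical statistics at large $N$. We use no rotating-wave approximation for the modulation and no numerical input. Proofs are given in the Supplemental Material.

With $\hbar=1$ and a collective spin of length $N/2$, the model of Ref. [4] is

$$H=\omega_c a^\dagger a+\omega_aS_z+\frac{2\lambda(t)}{\sqrt N}S_x(a+a^\dagger),\tag{1}$$

$$\dot\rho=-i[H,\rho]+\kappa\big(2a\rho a^\dagger-\{a^\dagger a,\rho\}\big)+\frac{\eta}{N}\big(2S_-\rho S_+-\{S_+S_-,\rho\}\big).\tag{2}$$

We take $\omega_a,\omega_c,\kappa>0$ and $\eta\ge0$. The coupling $\lambda\not\equiv0$ is smooth, with period $T$ and mean $\lambda_0$. The main example is $\lambda=\lambda_0+\epsilon\cos2\Omega t$, for which $\lambda\geq0$ is the range $\epsilon\le\lambda_0$ reached by modulating the pump power.

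The mean-field equations are simplest in terms of $\alpha=a/\sqrt N$ and the stereographic coordinate $w$, defined by $S_-/N=w/(1+|w|^2)$:

$$\dot\alpha=-(\kappa+i\omega_c)\alpha-\frac{2i\lambda\,\mathrm{Re}\,w}{1+|w|^2},\qquad 
\dot w=-(\eta+i\omega_a)w-2i\lambda(1-w^2)\,\mathrm{Re}\,\alpha .\tag{3}$$

These retain the nonlinearity of the collective decay, which Ref. [4] replaces by a constant transverse damping. We write them as $\dot z=F(t,z)=L(t)z+F_3(t,z)+O(|z|^5)$, with $z=(\alpha,w)\in\mathbb R^4$. The NP is $z=0$.

By a *threshold* we mean a point where the NP has a simple Floquet multiplier $+1$, or $-1$, or one of each, and all other multipliers lie inside the unit circle. Let $\phi_j(t)$ be the critical solutions and $\ell_j(t)$ the adjoint solutions, with $\ell_j\cdot\phi_k=\delta_{jk}$. Let $r_j$ be their growth rates at nearby parameters. The amplitudes in $z\simeq\sum_jX_j\phi_j$ obey

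$$\dot X_j=X_j\Big(r_j+\sum_kc_{jk}X_k^2\Big),\qquad 
\Big\langle \ell_j\cdot F_3\Big(t,\sum_kX_k\phi_k\Big)\Big\rangle=X_j\sum_kc_{jk}X_k^2,\tag{4}$$

where $\langle\cdot\rangle$ is the time average over $2T$.

Consider a single critical mode. If $c<0$, the transition is *continuous*: stable orbits grow out of the NP with amplitude $\sqrt{r/|c|}$. For multiplier $-1$ they satisfy $z(t+T)=-z(t)$ and form the D-NP. If $c>0$, the transition is *discontinuous*: for arbitrarily small $r>0$, almost all nearby trajectories leave a fixed neighborhood of the NP.

On resonance, $\omega_a=\omega_c=\omega$ and $\kappa=\eta=\gamma$, the normal modes $A_\sigma=(\alpha+\sigma w)/2$, $\sigma=\pm$, decouple at linear order:

$$\dot A_\sigma=-(\gamma+i\omega)A_\sigma-2i\sigma\lambda\,\mathrm{Re}\,A_\sigma .\tag{5}$$

For $\gamma=0$ and fixed $\lambda(t)$, each mode is unstable on intervals of $\omega$ that we call *gaps*. These are sections of the Arnold tongues. In a gap there are solutions $e^{\mu t}\phi$ and $e^{-\mu t}\psi$, with $\mu>0$ and with $\phi=u+iv$ and $\psi$ both periodic or both antiperiodic. The damped threshold is $\mu=\gamma$. The ordinary SP arises from the gap of $A_-$ in which $u$ has no zeros.

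The cubic term acts on a pure mode as a time-dependent frequency shift. This gives, at any drive and damping,

$$c_{\sigma\sigma}=-2\sigma\langle\lambda u^2\chi\rangle,\qquad 
\chi(t)=-\frac{\mathrm{Re}\,\psi^*\phi}{\mathrm{Im}\,\psi^*\phi},\qquad 
\langle\chi\rangle=\partial_\omega\mu_\sigma\equiv s_\sigma .\tag{6}$$

The order of the transition is therefore tied to the slope of the linear growth rate.

**Result 1.**

(a) *On resonance, let $\lambda\ge0$ and $|s_\sigma|>\sinh(\lambda_0T)$. A threshold of $A_\sigma$ is continuous if $\sigma s_\sigma>0$ and discontinuous if $\sigma s_\sigma<0$.*

(b) *Let $\lambda\ge0$, and take an end of any gap at which the other mode does not share the critical multiplier. Let $\kappa$, $\eta$ and $|\omega_a-\omega_c|$ be sufficiently small, in any ratio. A nearby threshold of $A_+$ is continuous at a lower end and discontinuous at an upper end. For $A_-$ the two are exchanged.*

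(c) *Let $\omega_c,\kappa\to\infty$ at fixed ratio and fixed $g(t)=2\lambda^2\omega_c/(\omega_c^2+\kappa^2)$, with $\eta\geq0$ sufficiently small. The rule for $A_-$ then holds at the ends of every gap in $\omega_a$, even if $\lambda$ changes sign.*

Part (c) accounts for the observation of Ref. [9] and extends it to all tongues and modulation depths. For a sinusoidal drive at small $\gamma$, it also follows that the boundary of each tongue contains a tricritical point, in the sense that $c_{\sigma\sigma}$ vanishes there.

The sign of Eq. (6) can also be settled at the parameters of Ref. [4].

**Result 2.** *On resonance, let $\lambda_0=0.4\Omega$, $\gamma=0.1\Omega$ and $0<\epsilon\le\lambda_0$. Then $c_{++}>0$ wherever the first tongue of $A_+$ borders the NP, including any point where it meets the SP boundary.*

This NP–D-NP transition is thus discontinuous. Ref. [4] places the multicritical point on this boundary, at $\epsilon\approx0.3\Omega$. Near such a point, Eq. (3) has no stable D-NP orbit of small amplitude.

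We now turn to general multicritical points. Consider an undamped resonant model with $\lambda\ge0$, in which $\omega$ is both the upper end of the super-radiant gap of $A_-$ and an end of an antiperiodic gap of $A_+$. Normalize $\langle|\phi_\sigma|^2\rangle=1$, and let $s_\sigma=\partial_\omega r_\sigma$ refer to a common shift of $\omega_a$ and $\omega_c$. For multicritical points that approach this model as the dissipation vanishes,

$$\begin{pmatrix}c_{++}/s_+&c_{+-}/s_+\\ c_{-+}/s_-&c_{--}/s_-\end{pmatrix}\to
\begin{pmatrix}-2K_+&-I\\-I&2K_-\end{pmatrix},\tag{7}$$

$$K_\sigma=\langle\lambda u_\sigma^2|\phi_\sigma|^2\rangle>0,\qquad I=\langle\lambda(u_+^2v_-^2-u_-^2v_+^2)\rangle .$$

The limiting matrix is symmetric and indefinite for every waveform. This leaves two possibilities.

**Result 3.** *For sufficiently weak dissipation, the following holds near the multicritical point.*

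(a) *At a lower end of the $A_+$ gap, four continuous transition lines meet. A stable fourth phase, with $X_+X_-\neq0$, separates the SP from the D-NP. If $I\ne0$, then $c_{+-}c_{-+}<0$.*

(b) *At an upper end, both the NP and the SP lose stability to period doubling discontinuously. No small $2T$-periodic orbit with $X_+\ne0$ is stable.*

(c) *For the sinusoidal drive, both cases occur with $\epsilon<\lambda_0$ on every odd tongue $n$, for each value of $q=\omega\epsilon/\Omega^2$ in $(0,n^2/6)$. Moreover, $I\neq0$ except at isolated $q$.*

For $n=1$ and $\gamma\to0$, the points lie at $\lambda_0\simeq\Omega/\sqrt8\mp\epsilon/8$ and $\omega\simeq\Omega/\sqrt2\mp\epsilon/4$, to first order in $\epsilon$. The upper signs give case (a). There, super-radiant order promotes period doubling, while period doubling suppresses super-radiant order.

We call the fourth phase the dynamical super-radiant phase (D-SP). It is the only one of the four whose emitted *intensity* is period doubled (Table I), so photon counting suffices to detect it. Asymmetric period doubling has been seen numerically for an on–off drive [6]. Result 3 shows where such a phase must occur.

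| Phase | $X_+$ | $X_-$ | Mean cavity field | Period of field | Period of intensity |
|---|---|---|---|---|---|
| NP | $0$ | $0$ | $0$ | – | – |
| SP | $0$ | $\neq0$ | $\neq0$ | $T$ | $T$ |
| D-NP | $\neq0$ | $0$ | $0$ | $2T$ | $T$ |
| D-SP | $\neq0$ | $\neq0$ | $\neq0$ | $2T$ | $2T$ |

*Table I. The four mean-field phases of Result 3(a).*

Mean-field theory misses the fluctuations at a continuous transition. To describe them, we regard $z$ as a random variable distributed according to the Husimi function of $\rho(t)$. The next result requires neither resonance nor weak dissipation. We write $\ell_j\cdot z=\mathrm{Re}(\ell_j^{\alpha*}\alpha+\ell_j^{w*}w)$.

**Result 4.** *Take a threshold with $c_{jj}<0$, and with $\det c>0$ if two modes are critical. Let the parameters lie within $O(N^{-1/2})$ of it, with $\sqrt N r_j\to\hat r_j$. Start Eq. (2) with an empty cavity and unexcited atoms. As $N\to\infty$ at $t=\sqrt N\tau$, the joint law of $X_j=N^{1/4}\ell_j(t)\cdot z$ converges to that of*

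$$dX_j=X_j\Big(\hat r_j+\sum_kc_{jk}X_k^2\Big)d\tau+\sqrt{D_j}\,dB_j,\qquad X(0)=0.\tag{8}$$

*Here the $B_j$ are independent Brownian motions, and $D_j=\tfrac12\langle\kappa|\ell_j^\alpha|^2+\eta|\ell_j^w|^2\rangle>0$. For $\sqrt N\ll t\le N^K$, with any fixed $K$, the law converges to the unique stationary law of Eq. (8). In both regimes,*

$$\mathrm{Tr}(\rho\,a^\dagger a)=\sqrt N\sum_j\mathbb E[X_j^2]\,|\phi_j^\alpha(t)|^2+o(\sqrt N),\tag{9}$$

*where the expectation is taken in the limiting law.*

For one mode, the stationary density is proportional to $\exp[(\hat rX^2+cX^4/2)/D]$. Exactly at a continuous NP–D-NP transition, therefore,

$$\mathrm{Tr}(\rho\,a^\dagger a)=\frac{\Gamma(3/4)}{\Gamma(1/4)}\sqrt{\frac{2ND}{|c|}}\;|\phi^\alpha(t)|^2+o(\sqrt N).\tag{10}$$

This transition has the effectively thermal form known for the undriven model [13], at any drive strength.

The four-phase point is different. Equation (8) satisfies detailed balance only if its drift, divided componentwise by $D_j$, is a gradient. This requires $c_{+-}/D_+=c_{-+}/D_-$, which Result 3(a) excludes when $I\neq0$. The critical state then carries a circulating probability current, and its dynamics derives from no free energy. Young *et al.* [15] identified couplings of opposite sign as the source of nonequilibrium fixed points in coupled Ising field theories. Here such couplings arise from the modulation of a single Hamiltonian parameter.

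Our results are local in phase space. They do not identify the attractor reached after a jump, exclude distant attractors, or cover times exponentially long in $N$. The weak-dissipation statements come with no explicit bound on the rates. Natural next steps are the fluctuations at the tricritical points and arrays of cavities, in which the four-phase point may realize the fixed points of Ref. [15].

---

# SUPPLEMENTAL MATERIAL

## I. Normal phase

This section concerns Eq. (5) with $\gamma=0$, whose flow preserves area.

**The function $\chi$.** In a gap, $W=\mathrm{Im}\,\psi^*\phi$ is a nonzero constant. The component of a vector $Z$ along $\phi$ is $\mathrm{Im}(\psi^*Z)/W$. A shift of $\omega$ adds the term $Z=-i\,\delta\omega\,\phi$, so first-order perturbation theory gives $\partial_\omega\mu=\langle\chi\rangle$.

Equation (5) gives $\dot\chi=2\sigma\lambda\,\mathrm{Im}(\psi\phi)/W$. Since $|\psi\phi|=|W|\sqrt{1+\chi^2}$,

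$$\Big|\frac{d}{dt}\,\mathrm{arsinh}\,\chi\Big|\le2|\lambda| .\tag{I.1}$$

**Ends of a gap.** Let $\Phi(t)$ be the real fundamental matrix, let $M=\Phi(T)$, and let $\mathsf J$ represent multiplication by $-i$. Then

$$\partial_\omega M=M\mathsf{JP},\qquad \mathsf P=\int_0^T\Phi^{\mathsf T}\Phi\,dt>0 .$$

If $M=\pm1$, then $|\mathrm{tr}\,M|=2-\delta\omega^2\det\mathsf P+O(\delta\omega^3)$ nearby, so no gap adjoins that point. At an end of a gap we therefore have $M=m(1+\mathsf N)$, with $m=\pm1$ and $\mathsf N\ne0$ nilpotent. The eigenspace is one-dimensional. Also $\partial_\omega\mathrm{tr}\,M=m\,\mathrm{tr}(\mathsf{NJP})\neq0$, because $\mathsf{NJ}$ is symmetric of rank one.

**Sinusoidal drive.** Set $\Omega=1$. Then $x=\mathrm{Re}\,A_\sigma$ obeys

$$\ddot x+(h_\sigma+2\sigma q\cos2t)x=0,\qquad h_\sigma=\omega^2+2\sigma\omega\lambda_0,\qquad q=\omega\epsilon,\tag{I.2}$$

and $\mathrm{Im}\,A_\sigma=\dot x/\omega$. We use the following standard facts [16].

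- For $q>0$, the unstable sets are $h<e_0(q)\le0$ and nonempty intervals $(e_n^-,e_n^+)$, $n\ge1$, with multipliers of sign $(-1)^n$.
- For $h\le e_0$, the Floquet solutions have no zeros.
- On each interval $(e_n^-,e_n^+)$, the exponent $\mu(h)$ has exactly one critical point.
- The edges and their eigenfunctions are analytic in $q$, with $|e_0|\le2q$, $|e_n^\pm-n^2|\le2q$ and $e_1^\pm=1\pm q+O(q^2)$.

The trial functions $\cos t$ and $\sin t$ also give $e_1^+\le1+q$. Finally, the perturbation $Z=-iu\,\delta h/\omega$ gives

$$\partial_h\mu=-\frac{\langle\mathrm{Re}\,\phi\;\mathrm{Re}\,\psi\rangle}{\omega W}.\tag{I.3}$$

Near an edge, $\psi$ and $\phi$ become parallel, so $\partial_h\mu$ and $\partial_\omega\mu$ have the same sign. Lower and upper edges in $h$ are thus lower and upper ends in $\omega$.

## II. Mean-field analysis

**Reduction.** The field $F$ is odd, so the noncritical modes do not contribute at cubic order, and the center-manifold normal form [17] is Eq. (4). The other cubic monomials have antiperiodic coefficients, which average to zero.

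For one critical multiplier $m$, the stroboscopic map multiplied by $m$ reduces to the odd map $X\mapsto X+T(rX+cX^3)+\cdots$. This pitchfork gives the alternatives stated below Eq. (4).

For two critical multipliers, Lyapunov–Schmidt reduction on $2T$-periodic functions respects both parity and the shift by $T$. The reduced equations therefore have the exact form

$$X_j\Big[r_j+\sum_kc_{jk}X_k^2+O\big((|r|+|X|^2)^2\big)\Big]=0,$$

with brackets that are smooth functions of $X_\pm^2$. If $c_{jj}$ and $\det c$ are nonzero, Eq. (4) determines all small $2T$-periodic orbits and their stability [17].

**Cubic terms.** On resonance, Eq. (3) adds to $\dot A_\sigma$ the cubic term

$$i\lambda w\,[w^*\,\mathrm{Re}\,w+\sigma w\,\mathrm{Re}\,\alpha].$$

With $A_\sigma=u+iv$ and $A_{-\sigma}=U+iV$, this equals

$$2i\sigma\lambda(A_\sigma-A_{-\sigma})\,[u(u-U)+iU(v-V)].$$

Its part odd in $A_\sigma$ is

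$$2i\sigma\lambda\,\big[u^2A_\sigma+U^2A_\sigma^*+2UVv\big].\tag{II.1}$$

Projecting the first term with $\mathrm{Im}(\psi^*\,\cdot)/W$ gives Eq. (6).

**Weak dissipation.** Let thresholds approach an undamped gap end with multiplier $m$, not shared by the other mode. By Sec. I, the left and right eigenspaces of the limit are one-dimensional. After rescaling, the critical solution therefore converges to $(\alpha,w)=(\phi,\sigma\phi)$, with $\langle|\phi|^2\rangle=1$, and $\ell\cdot z$ converges to $\mathrm{Im}(\phi^*A_\sigma)$.

The slope is $s=\langle\ell\cdot(\partial_\omega L)\phi\rangle$, so the ratios $c_{jk}/s_j$ do not depend on the scale of $\ell_j$. For the limiting $\ell$, this average equals $-1$. Equation (II.1) then gives

$$\frac{c_{\sigma\sigma}}{s_\sigma}\to-2\sigma K_\sigma,\qquad 
\frac{c_{\sigma,-\sigma}}{s_\sigma}\to-I_\sigma,\tag{II.2}$$

$$I_\sigma=2\sigma\big\langle\lambda\,[u_{-\sigma}^2(u_\sigma^2-v_\sigma^2)+2u_+v_+u_-v_-]\big\rangle ,$$

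where the second limit applies when both modes are critical.

To find the sign of $s$, let $M_4$ be the full monodromy matrix and set $\Delta=\det(1-mM_4)$. At a threshold, $\partial_\omega\Delta=-Ts\prod_k(1-mm_k)$. The product runs over the other multipliers and is positive. In the limit,

$$\Delta=(2-m\,\mathrm{tr}\,M_\sigma)(2-m\,\mathrm{tr}\,M_{-\sigma}).$$

The second factor is positive. The first has a simple zero and is negative inside the gap. By continuity of $\partial_\omega\Delta$, we have $s>0$ near a lower end and $s<0$ near an upper end.

**Proof of Result 1.** (a) The function $\chi$ is $T$-periodic. If it has a zero, integrating Eq. (I.1) from that zero both ways around the period gives $|\chi|\le\sinh(\lambda_0T)$. This contradicts the hypothesis on $s_\sigma=\langle\chi\rangle$. Hence $\chi$ has the sign of $s_\sigma$ throughout. The zeros of $u$ are isolated, so Eq. (6) gives $\mathrm{sgn}\,c_{\sigma\sigma}=-\mathrm{sgn}(\sigma s_\sigma)$.

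(b) This follows from Eq. (II.2), $K_\sigma>0$, and the sign of $s$.

(c) Put $(\omega_c,\kappa)=(\hat\omega,\hat\kappa)/\delta$, $\lambda=\hat\lambda/\sqrt\delta$ and $\alpha=\sqrt\delta\,\hat\alpha$. Then

$$\delta\,\dot{\hat\alpha}=-(\hat\kappa+i\hat\omega)\hat\alpha-\frac{2i\hat\lambda\,\mathrm{Re}\,w}{1+|w|^2}.$$

The manifold on which the right side vanishes is uniformly attracting. By Fenichel's theorem [18], with time as a periodic slow variable, it persists near the NP for small $\delta$. The flow on it converges, with any fixed number of derivatives in $w$ and $\omega_a$, to

$$\dot w=-(\eta+i\omega_a)w+2ig\,\mathrm{Re}\,w\;\frac{1-w^2}{1+|w|^2}.$$

The linear part is Eq. (5) with $\sigma=-$ and $\lambda$ replaced by $g\ge0$. The cubic part is $-4ig(\mathrm{Re}\,w)^2w$. As $\delta,\eta\to0$, the weak-dissipation argument gives $c/s\to4\langle gu^2|\phi|^2\rangle>0$, with the same signs of $s$. ∎

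**Tricritical points.** Fix $\lambda_0>0$ and $n\geq1$. Choose $q_0$ so small that, for $q\le q_0$, the $n$th gap has $h>0$ and $\epsilon<\lambda_0$. Then $(h,q)$ determines $(\omega,\epsilon)$ continuously. For small $\gamma$, the equation $\mu=\gamma$ has two roots $h$ at $q_0$. By Eq. (II.2), $c_{\sigma\sigma}$ has opposite signs at them.

As $q$ decreases, the roots move continuously until they merge, because $\mu$ has a single maximum that tends to zero with $q$. They trace an arc on which $c_{\sigma\sigma}$ is continuous, so it has a zero there.

**Proof of Result 2.** Set $\Omega=1$ and $h=h_+=\omega^2+0.8\omega$. We show that $\chi_+(t)<0$ for all $t$.

*Step 1: parameter range.* In the first gap, $1-2q\le h\le1+q$, and $q\le0.4\omega$. Hence $0.48<\omega<0.82$, $q<0.33$ and $h<1.33$.

If $h_-\le e_0$, a Floquet solution of the mode $A_-$ has logarithmic derivative $\mu_-+p$, where $\langle p\rangle=0$ and

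$$\dot p+(\mu_-+p)^2+h_-=2q\cos2t .$$

Averaging gives $h_-=-\mu_-^2-\langle p^2\rangle$. Multiplying by $\dot p$ and averaging gives $\langle\dot p^2\rangle\le2q^2$. Wirtinger's inequality then gives $\langle p^2\rangle\le q^2/2$.

On the boundary of the NP we have $\mu_-\le\gamma$, so $h_-\ge-\gamma^2-q^2/2$. The same computation gives $e_0\geq -q^2/2$, so this bound also holds when $h_->e_0$. Thus

$$1.08\,\omega^2-0.8\,\omega+0.01\ge0 .$$

The polynomial is negative on $[0.48,0.728]$. We conclude that $\omega>0.728$ and $h>1.112$.

*Step 2: Fourier coefficients.* Let $G=\mathrm{Re}\,\phi\,\mathrm{Re}\,\psi$, $E=\omega^2\,\mathrm{Re}\,\psi^*\phi$ and $Q=h+2q\cos2t$. Equation (I.2) implies

$$E=(\omega^2+Q)G+\tfrac12\ddot G,\qquad \dot E=-2\omega\lambda\dot G,\qquad \dddot G+4Q\dot G+2\dot QG=0 .$$

Time reversal exchanges the two Floquet solutions, so $G=G_0+2\sum_{k\ge1}G_k\cos2kt$. The last equation becomes

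$$2k(k^2-h)G_k=q\,[(2k-1)G_{k-1}+(2k+1)G_{k+1}] .\tag{II.3}$$

For $k\ge2$ this system is strictly diagonally dominant, so $G_1$ determines its bounded solution. Since $G\not\equiv0$, we may scale $\psi$ so that $G_1=1$. The ratios $\nu_k=G_k/G_{k-1}$ are given by the continued fraction

$$\nu_k=\frac{(2k-1)q}{2k(k^2-h)-(2k+1)q\,\nu_{k+1}} .$$

For $k\ge3$, the right side maps $[0,0.04]$ into $(0,0.04]$. Consequently,

$$0<\nu_k\le0.04\quad(k\ge3),\qquad 0.259\,q<G_2<0.1,\qquad G_0=-\frac{2(h-1)}q-3G_2<0 .$$

*Step 3: the sign of $E$.* We have $\sum_{k\ge2}k^2G_k<1$ and $|\sin2kt|\le k|\sin2t|$, so $\dot G\le0$ on $[0,\pi/2]$. Since $\lambda\ge0$, the even function $E$ is largest at $\pi/2$.

Put $P=\omega^2+h-2q\ge2\omega^2>1$. The series at $\pi/2$ alternate with decreasing terms, which gives

$$\begin{aligned}
E(\pi/2)&\le P(G_0-2+2G_2)+4-16G_2+36G_3\\
&\le4-2P\Big(1+\frac{h-1}{q}\Big)-(P+14.56)G_2\\
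&\le4-2P\Big(1+\frac{h-1}{q}\Big)-4q\\
&=\frac2q\big[q(h-\omega^2)-(h+\omega^2)(h-1)\big].
\end{aligned}$$

Here $q(h-\omega^2)\le0.32\,\omega^2$, while $(h+\omega^2)(h-1)>2.97\times0.112\,\omega^2>0.33\,\omega^2$. Thus $E<0$ at all times.

*Step 4: the sign of $\chi$.* We have $\chi=-E/(\omega^2W)$ and, by Eq. (I.3), $\partial_h\mu=-G_0/(\omega W)$. These have the same sign. At fixed $q$, Step 2 shows that $G_0\ne0$ between the given $h$ and the upper edge, where $\mu$ vanishes. Hence $\partial_h\mu<0$ and $\chi<0$. Equation (6) gives $c_{++}>0$. ∎

**Proof of Result 3.** In the undamped limit, write $\phi_+\phi_-^*=R+iJ$. Equation (5) gives $\dot R=2\lambda J$ and $\dot J=-4\lambda u_+u_-$. Therefore

$$\frac{d(RJ)}{dt}=2\lambda\big[u_-^2v_+^2+u_+^2v_-^2-2u_+^2u_-^2-4u_+v_+u_-v_-\big].$$

The left side averages to zero, and the right side averages to $I_--I_+$. Hence $I_\pm=(I_++I_-)/2=I$, which proves Eq. (7). In particular,

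$$\frac{\det c}{s_+s_-}\to-4K_+K_--I^2<0,\qquad \frac{c_{+-}c_{-+}}{s_+s_-}\to I^2 .$$

At the upper end of the super-radiant gap, $s_-<0$ and $c_{--}<0$.

(a) Here $s_+>0$. Thus $c_{++}<0$ and $\det c>0$, and $c_{+-}c_{-+}<0$ if $I\neq0$. In the $(r_+,r_-)$ plane, consider the rays along

$$(-1,0),\qquad(0,-1),\qquad-(c_{++},c_{-+}),\qquad-(c_{+-},c_{--}).$$

The determinants of cyclically consecutive pairs are $1$, $-c_{++}$, $\det c$ and $-c_{--}$. All are positive, so the rays divide the plane into four sectors.

A solution of Eq. (4) with only $X_j\neq0$ has $X_j^2=r_j/|c_{jj}|$, and it is stable when $r_k+c_{kj}X_j^2<0$ for $k\ne j$. The mixed solution is $(X_+^2,X_-^2)=-c^{-1}r$. Its Jacobian has negative trace and determinant $4X_+^2X_-^2\det c>0$, so it is stable wherever it exists. The sectors therefore contain, in order, the NP, D-NP, D-SP and SP, and the amplitudes are continuous across their boundaries.

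In the D-SP, the mean field is nonzero because $u_-$ has no zeros. The intensity contains the antiperiodic term $2X_+X_-R$. This term does not vanish identically, since $\dot R=2\lambda J$ and $R^2+J^2>0$.

(b) Here $s_+<0$, so $c_{++}>0$ and $\det c<0$. The pure period-doubled solution has the positive exponent $2c_{++}X_+^2$, and the mixed solution is a saddle. At the instability of the SP, eliminating $X_-$ gives the cubic coefficient $\det c/c_{--}>0$. Both instabilities are therefore discontinuous.

(c) For $e=e_n^\pm(q)$, set

$$\omega^2=\frac{e+e_0}{2},\qquad \lambda_0=\frac{e-e_0}{4\omega},\qquad \epsilon=\frac q\omega .$$

Then $h_+=e$ and $h_-=e_0$. For $q<n^2/6$ we have $e+e_0\ge n^2-4q>0$ and $e-e_0>4q$, so $\omega$ is real and $\epsilon<\lambda_0$.

For small $\gamma$, replace $e$ and $e_0$ by the adjacent roots of $\mu(h,q)=\gamma$. This gives a multicritical point. The rates $r_\pm$ can be varied independently through $h_\pm$, since $\partial_h\mu\neq0$.

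As $q\to0$, we have $\omega^2\to n^2/2$, $\phi_-\to1$ and $\langle v_+^2\rangle\to2/3$. Hence $I\to-2\lambda_0/3\ne0$. Being analytic in $q$, $I$ has only isolated zeros. ∎

## III. Quantum fluctuations

We now prove Result 4. The Husimi function of the Dicke model obeys a second-order equation, as shown for the closed model by Altland and Haake [19]. Its diffusion matrix need not be positive. We use only the positivity of the Husimi function itself.

**Exact evolution.** Let $\Pi(z)$ project onto the normalized state proportional to $e^{\sqrt N\alpha a^\dagger}e^{wS_+}|0,\downarrow\rangle$. Define

$$\mathrm{Op}(f)=\frac{N(N+1)}{\pi^2}\int f\,\Pi\,\frac{d^2\alpha\,d^2w}{(1+|w|^2)^2},\qquad \mathbb E_tf=\mathrm{Tr}[\rho(t)\,\mathrm{Op}(f)].$$

Put $\zeta=w/(1+|w|^2)$ and $\zeta_z=(|w|^2-1)/[2(1+|w|^2)]$. Integration by parts shows that left multiplication of $\mathrm{Op}(f)$ acts on $f$ as

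$$\frac a{\sqrt N}\to\alpha,\qquad \frac{a^\dagger}{\sqrt N}\to\alpha^*-\frac{\partial_\alpha}N,\qquad S_z\to(N+2)\zeta_z-w\partial_w,$$

$$S_+\to(N+2)\zeta^*-\partial_w,\qquad S_-\to(N+2)\zeta+w^2\partial_w .$$

Right multiplication follows by taking adjoints. On inserting these rules in Eq. (2), the terms without derivatives cancel. For smooth $f$ that is constant outside a compact set, we obtain exactly

$$\frac d{dt}\mathbb E_tf=\mathbb E_t\big[(\partial_t+F\cdot\nabla+N^{-1}\mathcal D)f\big].\tag{III.1}$$

Here $F$ is the field of Eq. (3). The operator $\mathcal D$ is of second order, with smooth, $N$-independent coefficients and $\mathcal D1=0$. Its second-order part is

$$2\kappa\,\partial_\alpha\partial_{\alpha^*}+2\eta\,\partial_w\partial_{w^*}+\big[\eta w^2\partial_w^2+i\lambda(1-w^2)\partial_\alpha\partial_w+\text{c.c.}\big].\tag{III.2}$$

Below, $b$ and $C$ denote positive constants independent of $N$ and $t$.

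**Local coordinates.** Continue $\phi_j$ and $\ell_j$ to the actual parameters as the periodic or antiperiodic factors of the Floquet solutions. Set $x_j=\ell_j\cdot z$ and $y=z-\sum_jx_j\phi_j$. With $P_j(t,x)=\ell_j\cdot F_3(t,\sum_kx_k\phi_k)$, define

$$\xi_j=x_j-\int_0^t\big(P_j(t',x)-\langle P_j\rangle(x)\big)\,dt' .$$

This is a $2T$-periodic cubic change of variables. Along Eq. (3),

$$\dot\xi_j=\xi_j\Big(r_j+\sum_kc_{jk}\xi_k^2\Big)+O\big(N^{-1/2}|z|^3+|y||z|^2+|z|^5\big).\tag{III.3}$$

Let $\Phi(t',t)$ be the linear propagator and set $Y=\int_t^\infty|\Phi(t',t)y|^2dt'$. Then $Y\asymp|y|^2$ and $\dot Y=-|y|^2+O(|y||z|^3)$.

Choose weights $\beta_j>0$ such that $\sum_{jk}\beta_jc_{jk}\xi_j^2\xi_k^2\le-b|\xi|^4$. For two modes it suffices that

$$(\beta_1c_{12}+\beta_2c_{21})^2<4\beta_1\beta_2c_{11}c_{22}.$$

Since $\det c>0$, this holds for $\beta=(|c_{21}|,|c_{12}|)$ if both entries are nonzero. Otherwise it holds for a sufficiently unequal pair.

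The function $\mathcal V=\sum_j\beta_j\xi_j^2+Y$ satisfies $\mathcal V\asymp|z|^2$. By Young's inequality, in a fixed neighborhood $\mathcal V\le\delta_0$ of the NP,

$$\dot{\mathcal V}\le CN^{-1/2}\mathcal V-b\,\mathcal V^2 .\tag{III.4}$$

**Step 1: confinement.** Take closed intervals $\mathcal I\subset\mathrm{int}\,\mathcal I'$ inside $(0,\delta_0)$. Let $\theta(\mathcal V)$ increase smoothly from $0$ to $1$ across $\mathcal I'$, with $\theta'>0$ on $\mathcal I$. Extend it by $1$ outside the neighborhood. For large $N$, Eqs. (III.1) and (III.4) give

$$\mathbb E_t\theta+b\int_0^t\mathbb P_{t'}(\mathcal V\in\mathcal I)\,dt'\le\mathbb E_0\theta+\frac CN\int_0^t\mathbb P_{t'}(\mathcal V\in\mathcal I')\,dt' .$$

The initial density is proportional to $e^{-N|\alpha|^2}(1+|w|^2)^{-N-2}$, so $\mathbb E_0\theta$ is exponentially small. Iterate the inequality over $k$ nested intervals and bound the last integral by $t$. This gives $\mathbb E_t\theta\le C_kN^{-k}(1+t)$ for every $k$.

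For $t\le N^K$, the probability of lying outside $\{\mathcal V<\delta_0/2\}$ is thus smaller than any inverse power of $N$. From now on, local functions are multiplied by a smooth cutoff equal to $1$ on that set, and the resulting errors are negligible.

**Step 2: moments.** Let $\mathcal U=\sqrt N\,\mathcal V$. Since $|\mathcal D\mathcal V^k|\le C_k\mathcal V^{k-1}$, Eqs. (III.1) and (III.4) give

$$\sqrt N\frac d{dt}\mathbb E\,\mathcal U^k\le\mathbb E\big[C_k(\mathcal U^k+\mathcal U^{k-1})-b\,\mathcal U^{k+1}\big]+o(1)\le C_k'-\mathbb E\,\mathcal U^k .$$

All moments of $N^{1/4}|z|$ within the neighborhood are therefore bounded for $t\le N^K$. Similarly,

$$\frac d{dt}\mathbb EY\le-b\,\mathbb EY+C\,\mathbb E|z|^6+\frac CN,$$

so $\mathbb E|y|^2\le C/N$.

**Step 3: the generator.** Let $X=N^{1/4}\xi$, which differs from $N^{1/4}x$ by $O(N^{-1/2})$ in every moment. Take $f(X)$ smooth with compact support. By Step 2 and the Cauchy–Schwarz inequality, the remainder in Eq. (III.3) contributes $O(N^{-3/4})$ to Eq. (III.1). So do the first-derivative terms of $N^{-1}\mathcal Df$ and the variation of its coefficients away from $z=0$. Hence

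$$\sqrt N\frac d{dt}\mathbb Ef=\mathbb E\Big[\sum_jX_j\Big(\hat r_j+\sum_kc_{jk}X_k^2\Big)\partial_jf+\frac12\sum_{jk}d_{jk}(t)\,\partial_j\partial_kf\Big]+o(1).$$

Equation (III.2) at $z=0$ gives

$$d_{jj}=\kappa|\ell_j^\alpha|^2+\eta|\ell_j^w|^2+\lambda\,\mathrm{Im}(\ell_j^\alpha\ell_j^w).$$

At threshold, the adjoint equations are

$$\dot\ell^\alpha=(\kappa-i\omega_c)\ell^\alpha+2\lambda\,\mathrm{Im}\,\ell^w,\qquad \dot\ell^w=(\eta-i\omega_a)\ell^w+2\lambda\,\mathrm{Im}\,\ell^\alpha .$$

They imply

$$\frac{d|\ell|^2}{dt}=2\kappa|\ell^\alpha|^2+2\eta|\ell^w|^2+4\lambda\,\mathrm{Im}(\ell^\alpha\ell^w),$$

and averaging gives $\langle d_{jj}\rangle=D_j$. They also show that $\ell^\alpha\equiv0$ would force $\ell^w\equiv0$, so $D_j>0$. The off-diagonal coefficient $d_{12}$ is antiperiodic and has zero mean.

We remove the oscillating part by the perturbed test function method [20], replacing $f$ by

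$$f-\frac1{2\sqrt N}\sum_{jk}\partial_j\partial_kf\int_0^t\big(d_{jk}-\langle d_{jk}\rangle\big)\,dt' .$$

The integral is bounded. Let $\mathcal A$ be the generator of Eq. (8). Uniformly for $t\le N^K$, we obtain

$$\mathbb E_{\tau_2}f-\mathbb E_{\tau_1}f=\int_{\tau_1}^{\tau_2}\mathbb E_\tau[\mathcal Af]\,d\tau+o(1)\,(1+\tau_2-\tau_1).\tag{III.5}$$

**Step 4: the limit.** Step 2 gives tightness, and Eq. (III.5) gives asymptotic equicontinuity in $\tau$. Every subsequential limit is thus a weakly continuous family of probability laws, with bounded moments, that solves the Fokker–Planck equation of Eq. (8).

The superposition principle [21] states that such a family consists of the marginals of a solution of the stochastic equation, provided the coefficients are integrable against it. The moment bounds ensure this. The drift is locally Lipschitz, so the solution is unique for a given initial law. Since $X\to0$ in probability at $t=0$, convergence at fixed $\tau$ follows.

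Equation (8) has nondegenerate noise, and $\mathcal A\sum_j\beta_jX_j^2\le C-\sum_j\beta_jX_j^2$. It therefore has a unique stationary law, which it approaches uniformly from compact sets [22].

If $\tau_N\to\infty$ with $t\le N^K$, apply the preceding argument on $[\tau_N-\Lambda,\tau_N]$. Any limit law at $\tau_N$ is then obtained by running Eq. (8) for a time $\Lambda$ from a law whose moment bounds do not depend on $\Lambda$. Letting $\Lambda\to\infty$ identifies it with the stationary law.

**Step 5: photon number.** With $\hat n=a^\dagger a$, Eq. (2) and $\|S_x\|=N/2$ give

$$\frac d{dt}\mathrm{Tr}(\rho\hat n^2)\le\mathrm{Tr}\,\rho\big[-4\kappa\hat n^2+2\kappa\hat n+C\sqrt N(\hat n+1)^{3/2}\big]\le CN^2-\kappa\,\mathrm{Tr}(\rho\hat n^2).$$

Hence $\mathbb E|\alpha|^4=N^{-2}\,\mathrm{Tr}[\rho(\hat n+1)(\hat n+2)]$ is bounded at all times. By Step 1 and the Cauchy–Schwarz inequality, the region outside the cutoff contributes negligibly to $\mathrm{Tr}(\rho\hat n)=N\,\mathbb E|\alpha|^2-1$.

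Inside the cutoff, $N^{1/4}\alpha=\sum_jX_j\phi_j^\alpha+o(1)$ in mean square, and Step 2 gives convergence of the second moments. The limiting law is invariant under each sign change $X_j\to-X_j$, so the cross term vanishes. This proves Eq. (9). Equation (10) follows by taking the second moment of the stationary density at $\hat r=0$. ∎
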